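# Adiabatic Deformations of Black Hole Moduli to All Orders: Nonlinear Tracking and a Sharp Sign Criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benakli and Chrysostomou gave a Fredholm criterion for solving the linear, leading-order equations of a black hole driven by a slowly varying modulus. We treat the exact nonlinear evolution, in the same Einstein–Maxwell–dilaton near zone and to all orders in the slowness parameter $\epsilon$. The deciding quantity is the derivative of the static scalar profile with respect to the modulus at fixed horizon radius. If it is positive, every nearby solution approaches the adiabatic series up to an error $O(\epsilon^N)$, for any $N$ and uniformly in time. For analytic driving, a suitable truncation has error $O(e^{-\theta/\epsilon})$. The growth of the horizon is determined with corresponding accuracy over times of order $\epsilon^{-2}$. If the derivative fails to be positive, the black hole is nonlinearly unstable, even when the Fredholm criterion holds. We also prove that the series can diverge factorially. The positivity condition holds on the whole non-extremal magnetic GHS family, for every dilaton coupling.

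## 1. Introduction

A charged black hole coupled to a light scalar belongs to a family of static solutions, labelled by its horizon radius and by the exterior value of the scalar [3, 4]. When that value drifts slowly, the black hole is expected to move along the family. This expectation involves two questions. The first is formal: can the corrections to the static profile be computed order by order? The second is dynamical: do solutions of the field equations follow the result, how closely, and for how long?

Benakli and Chrysostomou [1] answered the first question at leading order. They reduced the linearized equations to one radial operator $L$ and identified its zero mode, the *canonical tangent*. After imposing a transverse slice, they showed that the first-order radial problem is uniquely solvable exactly when $\mathcal B\psi_\star\neq0$. Here $\mathcal B$ is the matching functional and $\psi_\star$ spans the kernel of the sliced operator. Their second paper [2] verifies this condition for the Garfinkle–Horowitz–Strominger (GHS) family at the string coupling and computes the first correction. The time-dependent problem, including the causal selection of the adiabatic branch, is explicitly left open in [1].

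This paper answers both questions to all orders. We label the static profiles $\phi_0$ by the horizon radius $\rho$ and by the matched modulus $\Phi=\mathcal B\phi_0$. The criterion is a sign condition on the canonical tangent:
$$
\varphi\equiv\partial_\Phi\phi_0\big|_{\rho}>0\quad\text{from the horizon to the matching surface.}
$$
Under this condition there is a series $U_0+\epsilon U_1+\cdots$, whose terms depend only on $\rho$ and on the instantaneous derivatives of $\Phi$. Every exact solution $u$ that starts near the family obeys
$$
\Big\|u(v)-\sum_{n\le N}\epsilon^nU_n\Big\|\le C\big(e^{-\nu v}E_0+\epsilon^{N+1}\big),
$$
where $E_0$ is the initial error. The bound holds for as long as $(\Phi,\rho)$ stays in a compact part of the family where $\varphi>0$. For analytic driving and $N\sim1/\epsilon$, the last term improves to $e^{-\theta/\epsilon}$. We also show that the sign condition is necessary, and that our factorial bound on $U_n$ is attained.

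Slowly rolling scalars around black holes have been studied perturbatively by Jacobson [5] and in [6, 7]. Horizon flux laws appear in [8, 9], and the adiabatic constancy of the area of dilatonic black holes in [10]. Factorial growth of a gravitational gradient expansion, and its link to quasinormal modes, was found numerically by Heller, Janik and Witaszczyk [11]. We know of no earlier all-orders error estimate for the driven black holes considered here.

Our tools come from several sources. The variable $(r\phi)_r$ is Christodoulou's [12]. The use of the red-shift follows [13, 14], and nonlinear stability with time-independent boundary conditions was proved for Schwarzschild–AdS in [15]. Pairing a high-norm damping estimate with linear decay is familiar from shock theory [16], and our instability argument follows Guo and Strauss [17]. Exponentially accurate slow manifolds go back to Neishtadt [18]; see [19] for semilinear equations, and [20] for a recent nonlinear adiabatic theorem in another setting.

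The argument has two layers. Sections 2 and 3 use the Einstein equations to obtain a transport system and to determine the sign of its spectrum. Sections 4 and 5 construct the series and prove that solutions follow it. In place of a slice, we use the exact horizon radius as a coordinate. Its velocity is a square, so it decouples at linear order, and the inner boundary needs no boundary condition.

## 2. Exact reduction to the near-zone problem

We first write the field equations as an evolution system on a fixed interval. No approximation is made in this section.

### 2.1 Theory, matching law and static family

We set $M_{\rm Pl}=1$. The Lagrangian is $\frac12R^\mu{}_\mu-\frac12(\nabla\phi)^2-V(\phi)-\frac14B(\phi)F^2$, with $V$ and $B>0$ smooth, and the magnetic charge $Q$ is fixed. Write
$$
ds^2=-e^\delta a\,dv^2+2e^\delta dv\,dr+r^2d\Omega_2^2,\qquad a=e^\delta\Big(1-\frac{2m}r\Big),\qquad W=\frac{r^2V}2+\frac{Q^2B}{4r^2}.
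$$
The exact spherical system of [1, Section 2.2] is then
$$
\delta_r=\tfrac12r\phi_r^2,\qquad (ra)_r=e^\delta(1-2W),\tag{2.1}
$$
$$
\mathcal E_\phi\equiv2r(r\phi_v)_r+(r^2a\phi_r)_r-2e^\delta W_\phi=0,\tag{2.2}
$$
$$
\mathcal E_m\equiv e^\delta m_v-\tfrac12r^2\phi_v(\phi_v+a\phi_r)=0.\tag{2.3}
$$
The near zone is $\rho(v)\le r\le R$. Here $R$ is the fixed matching radius, where $\delta=0$. The radius $\rho(v)$ is that of the exact marginal horizon, where $a=0$ and $\kappa\equiv a_r/2>0$.

At $r=R$ we impose
$$
\mathcal B\phi+\beta\gamma\,\frac{\phi_v}{a}=\Phi(\epsilon v),\qquad \mathcal B\phi\equiv\alpha\phi(R)+\beta\phi_r(R).\tag{2.4}
$$
We allow Dirichlet matching, $(\alpha,\beta)=(1,0)$, and Robin matching, with $\alpha\in\mathbb R$, $\beta>0$ and $\gamma\ge1$. The term in $\phi_v$ is included because $\partial_r$ is null. The value $\gamma=1$ gives the derivative normal to the matching surface, and $\gamma=2$ gives the derivative along outgoing light rays. On static fields, (2.4) reduces to the Robin functional of [1]. The functional of [2] has $(\alpha,\beta)=(1,R)$.

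A *drive* is a smooth function $\Phi(\tau)$ on $[0,\tau_1)$, $\tau_1\le\infty$, each of whose derivatives is bounded. We put $\tau=\epsilon v$, and a dot denotes $d/dv$. All constants will depend on the drive only through bounds on its derivatives. A further matching datum $\epsilon J(\tau)$ can therefore be absorbed into $\Phi$.

As in [1], we are given a smooth two-parameter family of static solutions $(\phi_0,\delta_0,a_0)$, with $\kappa>0$ and $a_0>0$ on $(\rho,R]$. We label it by $\lambda=(\Phi,\rho)$ in an open set $\mathcal O$, with $\mathcal B\phi_0=\Phi$. This labelling is possible wherever $\mathcal B$ does not annihilate the canonical tangent. Define
$$
\varphi=\partial_\Phi\phi_0\big|_{r,\rho},\qquad\omega=r\varphi,\qquad\mathcal O_+=\{\lambda\in\mathcal O:\ \varphi>0\text{ on }[\rho,R]\}.
$$
Then $\mathcal B\varphi=1$. The *analytic case* means that $V$, $B$ and the family are real-analytic, and that $|\Phi^{(n)}|\le C^nn!$ for $n\ge1$.

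### 2.2 Evolution outside the exact horizon

Let $\ell=R-\rho$ and $x=(r-\rho)/\ell\in[0,1]$. The unknowns are $\rho$ and
$$
u=(h,b)=\big((r\phi)_r,\ \phi(R)\big)\in X_k\equiv C^k[0,1]\times\mathbb R .
$$
The norm of $X_k$ is written $\|\cdot\|_k$. The fields are recovered from
$$
r\phi=Rb-\int_r^Rh\,dr,\qquad\delta=-\int_r^R\frac{(h-\phi)^2}{2r}dr,\qquad ra=\int_\rho^re^\delta(1-2W)\,dr.\tag{2.5}
$$
These formulas solve (2.1), and $\|u\|_k$ controls $\phi$, $\delta$ and $m$ in $C^{k+1}$.

The matching law becomes $\dot b=G$, where
$$
G=\chi(\Phi-\mathcal B\phi),\quad\chi=\frac{a(R)}{\beta\gamma}\quad(\beta>0);\qquad G=\dot\Phi+\chi(\Phi-b),\quad\chi=\frac1R\quad(\beta=0).
$$
In the Dirichlet case we require $b(0)=\Phi(0)$, and then $b=\Phi$ at all times. Finally, set
$$
\Sigma=\frac{a_r\phi}2+\frac{e^\delta W_\phi}r,\qquad\Xi=RG+\frac{(ah)(R)}2-\int_\rho^R\Sigma\,dr,\qquad g=\frac{\Xi^2}{2\kappa\rho}.
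$$

**Lemma 1 (Exact reduction).** *For $h$ of class $C^1$, equations (2.1)–(2.4) are equivalent to (2.5) together with*
$$
\partial_vh+c\,\partial_xh+d\,h=\Sigma,\qquad\dot b=G,\qquad\dot\rho=g,\tag{2.6}
$$
*where $\partial_v$ is taken at fixed $x$, and $c=[a/2-(1-x)g]/\ell$, $d=a_r/2$.*

*Proof.* At fixed $r$ we have $\mathcal E_\phi/2r=h_v+\frac12(ah)_r-\Sigma$. Integrating this equation over $[\rho,R]$ shows that $r\phi_v=\Xi$ on the horizon.

The constraints (2.1) give $m_r=\frac14r^2(1-2m/r)\phi_r^2+W$. Hence $(e^\delta m_v)_r=\frac12r^2a\phi_r\phi_{rv}+e^\delta W_\phi\phi_v$, and so
$$
\partial_r\mathcal E_m=-\tfrac12\phi_v\,\mathcal E_\phi .
$$
Given (2.2), equation (2.3) therefore holds everywhere if and only if it holds on the horizon. There, differentiating $m(v,\rho)=\rho/2$ gives $e^\delta m_v=\kappa\rho\dot\rho$, so (2.3) reads $\dot\rho=g$. The change of variables $\partial_v|_x=\partial_v|_r+(1-x)\dot\rho\,\partial_r$ now gives (2.6). ∎

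We abbreviate the first two equations of (2.6) as $\dot u=\mathcal H(u)$, suppressing the arguments $(\rho,\Phi,\dot\Phi)$. A state is *admissible* if $\rho,\ell,\kappa,a(R)>0$. The static states are denoted by $U_0(\lambda)$. The formulas above have three consequences.

- **(P1)** For $k\ge1$, the coefficients $c,d,\Sigma$ are smooth maps from admissible states in $X_{k-1}$ to $C^k$. The scalars $G,\Xi,g$ are smooth on admissible states in $X_0$. All derivatives are bounded on bounded sets where $\rho,\ell,\kappa,a(R)$ are bounded below. The gain of one derivative comes from the integrals in (2.5).
- **(P2)** We have $c\le0$ at $x=0$ and $c>0$ at $x=1$. Backward characteristics therefore stay in $[0,1]$.
- **(P3)** We have $\Xi=0$ when $u=U_0(\lambda)$ and $\dot\Phi=0$. Thus $g$ vanishes there to second order.

Appendix A shows that (2.6) is locally well posed in $X_k$ for $k\ge1$.

## 3. The frozen operator and the sign of the canonical tangent

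This section relates the linearized evolution to the static profile $\varphi$. All coefficients are evaluated at a fixed $\lambda\in\mathcal O$, and we write $a$ for $a_0$.

### 3.1 Linearization at fixed horizon radius

A perturbation $w=(w_h,w_b)\in X_0$ corresponds to a scalar perturbation $\eta\in C^1$, through $w=((r\eta)',\eta(R))$. Since $\rho$ is held fixed, the mass-integration constant of [1, Section 3.1] vanishes. The reduction given there, together with (P3), shows that $A_\lambda\equiv D_u\mathcal H(U_0)$ acts as
$$
A_\lambda w=\Big(-\frac{L\eta}{2r},\ -\chi\mathcal B\eta\Big),\qquad L\eta=(r^2a\eta')'-\mathcal V\eta,\tag{3.1}
$$
with $\mathcal V=2e^{\delta_0}W_{\phi\phi}+(r^3a\phi_0'^2)'$. Differentiating the static equations in $\Phi$ gives $L\varphi=0$.

In terms of $Y=r\eta$ and $\mathcal U=a'/r+\mathcal V/r^2$, we have $L\eta=r[(aY')'-\mathcal UY]$. The first component of $A_\lambda w=sw$ is therefore
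$$
(aY')'+2sY'=\mathcal UY.\tag{3.2}
$$

**Lemma 2 (Horizon-regular modes).** *For $\operatorname{Re}s\ge0$, the solutions of (3.2) in $C^1[\rho,R]$ are the multiples of one smooth solution $Y_s$ with $Y_s(\rho)=1$. The function $Y_s$ and the number $Y_s'(R)$ depend continuously on $s$, and $Y_s\to1$ in $C^1$ as $s\to+\infty$.*

*Proof.* For $Y\in C^1$, equation (3.2) is equivalent to
$$
Y'(r)=\frac1{a(r)}\int_\rho^r\exp\Big(-2s\int_t^r\frac{dr'}a\Big)\,\mathcal U(t)Y(t)\,dt .
$$
The exponential has modulus at most one, and $a$ is comparable to $r-\rho$. Hence $|Y'(r)|\le C\sup_{[\rho,r]}|Y|$. Picard iteration gives existence, uniqueness and a bound independent of $s$. Dominated convergence gives continuity in $s$.

Under the substitution $t-\rho=p(r-\rho)$, the exponential becomes $p^{s/\kappa}$ times a smooth function of $(p,r)$. Thus $Y'$ is as regular as $Y$, so $Y$ is smooth. For real $s>0$, the bound $a(t)\le Ca(r)$ for $t\le r$ gives $|Y_s'|\le C/s$. ∎

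Put $y_s=\rho Y_s/r$ and
$$
D(s)=\mathcal By_s+\frac{\beta\gamma s}{a(R)}\,y_s(R).\tag{3.3}
$$
By the second component of (3.1), the eigenvalues of $A_\lambda$ with $\operatorname{Re}s\ge0$ are the zeros of $D$. Since $\varphi=\varphi(\rho)y_0$ and $\mathcal B\varphi=1$, we have $D(0)=1/\varphi(\rho)\neq0$. As $s\to+\infty$,
$$
D(s)\to\frac\rho R\quad(\beta=0),\qquad D(s)\sim\frac{\beta\gamma\rho}{R\,a(R)}\,s\quad(\beta>0).\tag{3.4}
$$

### 3.2 Sign theorem

We use the following standard result [21, Section IV.2]. Suppose that $A^0$ generates an exponentially decaying $C_0$-semigroup and that $A^1$ is compact. Then the semigroup generated by $A^0+A^1$ has negative essential growth bound. Consequently its growth bound is either negative or equal to the real part of an eigenvalue.

**Theorem 1 (Sign Theorem).** *The operator $A_\lambda$ generates a $C_0$-semigroup on $X_0$. If $\lambda\in\mathcal O_+$, this semigroup decays exponentially. Otherwise its growth bound is positive and is the real part of an eigenvalue with a smooth eigenvector.*

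*Proof.* *Compactness.* Let $A^0w=(-\frac12(aw_h)',-w_b/R)$, on the domain $\{aw_h\in C^1\}\supset X_1$. It generates a $C_0$-semigroup by transport along $\dot r=a/2$. Along these curves, $e^{-\Lambda x}w_h$ decays at the rate $d+\Lambda c$. At the horizon $c=0$ and $d=\kappa>0$, and elsewhere $c>0$. The rate is therefore uniformly positive for large $\Lambda$.

The remainder is $A^1w=(\frac12\mathcal UY,\ w_b/R-\chi\mathcal B\eta)$. It is compact by the Arzelà–Ascoli theorem. It remains to locate the zeros of $D$.

*Positive tangent.* Let $\varphi>0$, and suppose that $D(s)=0$ with $\operatorname{Re}s\ge0$. Then $s\ne0$. Writing $y_s=\varphi\zeta$ turns (3.2) into
$$
(a\omega^2\zeta')'+2s\,\omega(\omega\zeta)'=0 .
$$
Multiply by $\bar s\bar\zeta$, integrate, and take the real part. Since $\omega\zeta=\rho$ at the horizon,
$$
|s|^2\rho^2+\operatorname{Re}s\int_\rho^Ra\omega^2|\zeta'|^2dr=\Big[\,|s|^2|\omega\zeta|^2+\operatorname{Re}\big(\bar s\bar\zeta\,a\omega^2\zeta'\big)\Big]_{r=R}.
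$$
The left side is positive. If $\beta=0$, then $\zeta(R)=0$ and the right side vanishes. If $\beta>0$, then $D(s)=0$ reads $a\zeta'=-\gamma s\zeta-a\zeta/(\beta\varphi)$ at $R$. The right side then equals
$$
-\Big[(\gamma-1)|s|^2+\frac{a\operatorname{Re}s}{\beta\varphi}\Big]|\omega\zeta|^2\le0 .
$$
Both cases are contradictory.

*Non-positive tangent.* Call a real $s\ge0$ *good* if $y_s>0$ on $[\rho,R]$ and $D(s)>0$. This is an open condition, and large $s$ are good by Lemma 2 and (3.4). The value $0$ is good only if $\varphi>0$. So if $\lambda\notin\mathcal O_+$, there is a largest $s_0\ge0$ that is not good.

By continuity, $y_{s_0}\ge0$ and $D(s_0)\ge0$. The function $y_{s_0}$ has no zero in $(\rho,R)$, since such a zero would be double. If $y_{s_0}(R)>0$, failure to be good means $D(s_0)=0$. If $y_{s_0}(R)=0$, then $D(s_0)=\beta y_{s_0}'(R)\le0$, and again $D(s_0)=0$. As $D(0)\ne0$, the eigenvalue $s_0$ is positive. Eigenvectors are smooth by Lemma 2. ∎

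On $\mathcal O_+$ the inverse is explicit. The solution of $A_\lambda w=(f,f_b)$ has $\eta=\varphi\zeta$, where
$$
\zeta'=-\frac2{a\omega^2}\int_\rho^r\omega f\,dr,\qquad\zeta(R)=-\frac{f_b}\chi-\beta\varphi(R)\zeta'(R).\tag{3.5}
$$
The apparent singularity at the horizon is removable, because $a/x>0$ is smooth and $x^{-1}\int_0^xf=\int_0^1f(px)\,dp$. Thus $A_\lambda^{-1}$ preserves joint smoothness in $(x,\lambda)$.

## 4. Adiabatic tracking and the lag hierarchy

We now construct the adiabatic series and estimate the defect of its truncations. Throughout, $\mathcal K$ is a compact subset of $\mathcal O_+$.

### 4.1 The series and its first term

We seek solutions of the form $u(v)=U(\epsilon v,\rho(v))$. The *defect* of such an ansatz is
$$
\mathcal R[U]=\mathcal H(U)-\epsilon\,\partial_\tau U-g(U)\,\partial_\rho U,
$$
evaluated at $\dot\Phi=\epsilon\Phi'(\tau)$. With $U=U_0+Z$, we have $\mathcal R[U]=A_\lambda Z+\mathcal N(Z)$, where
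$$
\mathcal N(Z)=\mathcal N_0(Z)-\big([c(U)-c_0]\,\partial_xZ_h,\,0\big)-\epsilon\,\partial_\tau Z-g(U)\,\partial_\rho Z.\tag{4.1}
$$
Here $c_0$ is the static value of $c$. By (P1) and (P3), the term $\mathcal N_0$ contains no derivative of $Z$ and is $O(|\epsilon|+\|Z\|^2)$. The coefficients of the three derivatives in (4.1) are $O(|\epsilon|+\|Z\|)$.

**Proposition 4.1 (Lag hierarchy).** *On $\mathcal O_+$, the equation $\mathcal R[U]=0$ has a unique formal solution $U_0+\sum_{n\ge1}\epsilon^nU_n$. Each $U_n$ is a polynomial in $\Phi',\dots,\Phi^{(n)}$ with coefficients smooth in $(x,\lambda)$, and each of its monomials contains $n$ time derivatives in total.*

*Proof.* By (4.1), the coefficient of $\epsilon^n$ in $\mathcal N(Z)$ involves only $U_1,\dots,U_{n-1}$. We solve for $U_n$ by (3.5). The stated form follows by induction, since $\epsilon$ enters only through $\epsilon\Phi'$ and $\epsilon\partial_\tau$. ∎

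Write $U^N=\sum_{n\le N}\epsilon^nU_n$. For fixed $N$ and $k$, Taylor's theorem shows that $U=U^N$ satisfies
$$
\|U-U_0\|_{k+1}+\|\partial_\rho(U-U_0)\|_k\le C\epsilon,\qquad\|\mathcal R[U]\|_k\le C\Delta\tag{4.2}
$$
whenever $\lambda\in\mathcal K$, with $\Delta=\epsilon^{N+1}$.

At first order, (3.5) applies with $f=\Phi'\omega'$ and $f_b/\chi=\Phi'\beta\gamma\varphi(R)/a(R)$. The scalar lag is therefore $\dot\Phi\,\varphi\zeta_1$, where
$$
\zeta_1(r)=\int_r^R\Big(1-\frac{\omega(\rho)^2}{\omega^2}\Big)\frac{dr}a-\frac{\beta\varphi(R)}{a(R)}\Big(\gamma-1+\frac{\omega(\rho)^2}{\omega(R)^2}\Big).\tag{4.3}
$$
For $N\ge1$ we have $\mathcal H(U^N)=\dot\Phi\,\partial_\Phi U_0+O(\epsilon^2)$. Hence $\Xi=\dot\Phi\,\omega(\rho)+O(\epsilon^2)$, and
$$
g(U^N)=\frac{\rho\,\varphi(\rho)^2}{2\kappa}\,\dot\Phi^2+O(\epsilon^3).\tag{4.4}
$$
For Schwarzschild, (4.3) gives $\zeta_1=-r-\rho\log r+\text{const}$, which is Jacobson's profile [5]. The first-order GHS lag is computed in [2], and a similar Wronskian integration appears in [22].

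### 4.2 Analytic driving

**Proposition 4.2 (Exponentially small defect).** *In the analytic case, $\|U_n\|_k\le C_k(Cn)^n$ on $\mathcal K$. Moreover, there is $\theta>0$ such that, for small $\epsilon$ and $N=\lfloor\theta/\epsilon\rfloor$, the truncation $U^N$ satisfies (4.2) with $\Delta=e^{-\theta/\epsilon}$.*

*Proof.* *Complex domains.* Fix a real point $(\tau_0,\rho_0)$ with $(\Phi(\tau_0),\rho_0)\in\mathcal K$. Let $|\cdot|_\sigma$ be the supremum norm for holomorphic functions on
$$
\{(x,\tau,\rho)\in\mathbb C^3:\ \operatorname{dist}(x,[0,1])<\sigma,\ |\tau-\tau_0|<\sigma,\ |\rho-\rho_0|<\sigma\}.
$$
Choose $\sigma_0$, independent of the base point, so that the drive and the static family extend boundedly to width $4\sigma_0$. We also require that $r$, $\ell$, $a_0/x$ and $\varphi$ stay away from zero there.

The $x$-domain is convex, so the integrals in (2.5) and (3.5) can be taken along segments. Uniformly for $\sigma\le3\sigma_0$, the operator $A_\lambda^{-1}$ is then bounded in $|\cdot|_\sigma$. Likewise $c,d,\Sigma,G,g$ are bounded holomorphic functions of $(Z,\epsilon)$ on a small ball. On a smaller ball, (4.1) and Cauchy's inequality give
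$$
|A_\lambda^{-1}\mathcal N(Z)|_{\sigma-\varsigma}\le C_0\Big(|\epsilon|+|Z|_\sigma^2+\frac{(|\epsilon|+|Z|_\sigma)\,|Z|_\sigma}{\varsigma}\Big),\qquad0<\varsigma<\sigma.\tag{4.5}
$$

*Coefficient bounds.* Fix $n$ and put $\varsigma=\sigma_0/n$. Define $Z^0=0$ and $Z^{j+1}=-A_\lambda^{-1}\mathcal N(Z^j)$. There is $\theta_1>0$, independent of $n$, such that for complex $|\epsilon|\le\theta_1/n$,
$$
|Z^j|_{3\sigma_0-j\varsigma}\le2C_0|\epsilon|,\qquad0\le j\le n .
$$
Indeed, given this bound for $j$, the bracket in (4.5) is at most $|\epsilon|(1+C\theta_1)\le2|\epsilon|$.

Each $Z^j$ is holomorphic in $\epsilon$. By the triangular structure used in Proposition 4.1, its Taylor series agrees with the formal solution through order $j$. Cauchy's inequality in $\epsilon$, applied to $Z^n$, gives
$$
|U_n|_{2\sigma_0}\le2C_0\,(n/\theta_1)^{n-1}.
$$

*Truncation.* On the disc $|\epsilon|\le\theta_1/2N$, summing these bounds gives $|U^N-U_0|_{2\sigma_0}\le4C_0|\epsilon|$. Hence $|\mathcal R[U^N]|_{\sigma_0}\le C$ on that disc, with $C$ independent of $N$. The defect is holomorphic in $\epsilon$ and vanishes to order $N+1$ at the origin. The Schwarz lemma gives
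$$
|\mathcal R[U^N]|_{\sigma_0}\le C\,(2N|\epsilon|/\theta_1)^{N+1}.
$$
For $\theta=\theta_1/2e$ and $N=\lfloor\theta/\epsilon\rfloor$, the right side is at most $Ce^{-N-1}\le Ce^{-\theta/\epsilon}$. Cauchy's inequality in $x$ and $\rho$ converts these bounds into the stated ones. ∎

## 5. Nonlinear tracking and its sharpness

A small defect does not by itself imply that solutions stay close to the series. The equations are quasilinear, so Theorem 1 alone loses a derivative. The red-shift recovers it.

### 5.1 The red-shift estimate

Let $(u,\rho)$ solve (2.6). Put $\lambda(v)=(\Phi(\epsilon v),\rho(v))$ and $w(v)=u(v)-U(\epsilon v,\rho(v))$. Then
$$
\dot w=\mathcal H(u)-\mathcal H(U)-[g(u)-g(U)]\,\partial_\rho U+\mathcal R[U].\tag{5.1}
$$

**Lemma 3 (Red-shift estimate).** *Let $k\ge1$, let $\mathcal K\subset\mathcal O$ be compact, and let $U$ satisfy (4.2) on $\mathcal K$. There are $\epsilon_1,\nu_1,C_1,C>0$ with the following property. If $\lambda\in\mathcal K$ and $\epsilon+\|w\|_k\le\epsilon_1$ on $[v_0,v]$, then*
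$$
\|w(v)\|_k\le C_1e^{-\nu_1(v-v_0)}\|w(v_0)\|_k+C_1\int_{v_0}^ve^{-\nu_1(v-v')}\|w(v')\|_0\,dv'+C_1\Delta.\tag{5.2}
$$
*Moreover, for every fixed $\lambda_*\in\mathcal K$,*
$$
\|\dot w-A_{\lambda_*}w\|_0\le C\big(\epsilon+|\lambda-\lambda_*|+\|w\|_1\big)\|w\|_1+C\Delta,\tag{5.3}
$$
$$
|\dot\rho-g(U)|\le C(\epsilon+\|w\|_0)\|w\|_0.\tag{5.4}
$$

*Proof.* Estimate (5.4) follows from (P3). The map $\mathcal H:X_1\to X_0$ is smooth, so Taylor's theorem applied to (5.1), together with (5.4), gives (5.3).

For (5.2), write the two components of (5.1) as
$$
\partial_vw_h+c(u)\,\partial_xw_h+d(u)\,w_h=E,\qquad\dot w_b+w_b/R=E_b .
$$
By (P1) and (4.2), we have $\|E\|_{C^k}+|E_b|\le C(\|w\|_{k-1}+\Delta)$.

For $j=0$ and $j=k$, put $z_j=e^{-\Lambda x}\partial_x^jw_h$. Along the characteristics $\dot x=c(u)$,
$$
\frac{dz_j}{dv}+(j\,\partial_xc+d+\Lambda c)\,z_j=O(\|w\|_{k-1}+\Delta).
$$
On a static state, the coefficient of $z_j$ equals $(j+1)d+\Lambda c$. Since $d=\kappa$ at $x=0$ and $c>0$ for $x>0$, we can fix $\Lambda$ so that this is uniformly positive on $[0,1]\times\mathcal K$. By (P1), the coefficient stays above some $2\nu_1\in(0,1/R]$ if $\epsilon_1$ is small.

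By (P2), every characteristic can be followed back to time $v_0$. The quantity $\sup|z_0|+\sup|z_k|+|w_b|$ is equivalent to $\|w\|_k$. Therefore
$$
\|w(v)\|_k\le C_2e^{-2\nu_1(v-v_0)}\|w(v_0)\|_k+C_2\int_{v_0}^ve^{-2\nu_1(v-v')}\big(\|w\|_{k-1}+\Delta\big)dv'.
$$
Insert the interpolation inequality $\|w\|_{k-1}\le(\nu_1/C_2)\|w\|_k+C\|w\|_0$. Gronwall's inequality then gives (5.2). ∎

### 5.2 The nonlinear adiabatic theorem

**Theorem 2 (Nonlinear Adiabatic Theorem).** *Let $\mathcal K\subset\mathcal O_+$ be compact and let $k\ge1$. Take $U=U^N$, with one of the following choices:*

1. *$N\ge0$ is fixed and $\Delta=\epsilon^{N+1}$;*
2. *in the analytic case, $N=\lfloor\theta/\epsilon\rfloor$ and $\Delta=e^{-\theta/\epsilon}$.*

*There are constants $\epsilon_0,\nu,C>0$, independent of $\epsilon$, with the following property. Suppose that $0<\epsilon\le\epsilon_0$, that $\lambda(0)\in\mathcal K$, and that*
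$$
E_0\equiv\|u(0)-U(0,\rho(0))\|_k\le\epsilon_0 .
$$
*Then the exact system (2.1)–(2.4) has a unique solution with these data, and*
$$
\boxed{\ \|u(v)-U(\epsilon v,\rho(v))\|_k\le C\big(e^{-\nu v}E_0+\Delta\big).\ }\tag{5.5}
$$
*Existence and (5.5) hold until $\lambda(v)$ first leaves $\mathcal K$. If it never does, they hold for all $0\le v<\tau_1/\epsilon$.*

*Proof.* In both cases (4.2) holds, and $\Delta\le\epsilon$ for small $\epsilon$. All estimates below are understood to stop if $\lambda$ leaves $\mathcal K$ or the drive ends.

*One step.* Fix $\lambda_*\in\mathcal K$. By Theorem 1, $\|e^{tA_{\lambda_*}}\|\le M_*e^{-\nu_*t}$ on $X_0$, for some $\nu_*>0$. Choose $T\ge1$ so that
$$
C_1e^{-\nu_1T}+C_1M_*\int_0^Te^{-\nu_1(T-t)-\nu_*t}\,dt\le\tfrac14 .
$$
Suppose that $|\lambda(v_0)-\lambda_*|+\epsilon+\|w(v_0)\|_k\le\vartheta$. Estimate (5.2) and Gronwall's inequality give
$$
\|w(v)\|_k\le C_T\big(\|w(v_0)\|_k+\Delta\big),\qquad v_0\le v\le v_0+T.\tag{5.6}
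$$
For small $\vartheta$, this bound preserves the smallness hypothesis of Lemma 3. The solution therefore continues through the interval, by Appendix A.

On this interval $|\lambda-\lambda_*|\le C_T\vartheta$, by (5.4) and because $g(U)=O(\epsilon^2)$. Duhamel's formula, (5.3) and (5.6) now yield
$$
\|w(v_0+t)\|_0\le\big(M_*e^{-\nu_*t}+C_T\vartheta\big)\|w(v_0)\|_k+C_T\Delta .
$$
Substitute this into (5.2), and fix $\vartheta=\vartheta(\lambda_*)$ small enough. The result is
$$
\|w(v_0+T)\|_k\le\tfrac12\|w(v_0)\|_k+C_T\Delta.\tag{5.7}
$$

*Iteration.* Cover $\mathcal K$ by finitely many balls with centres $\lambda_*$ and radii $\vartheta(\lambda_*)/2$. At each step, use a ball containing the current value of $\lambda$. Only finitely many step lengths and constants occur. After $n$ steps, (5.7) gives $\|w\|_k\le2^{-n}E_0+C\Delta$. If $\epsilon_0$ is small, this is small enough to take the next step. Finally, (5.6) controls the times between steps, which proves (5.5). ∎

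Estimate (5.5) refers to the exact horizon radius. That radius can in turn be predicted from a single ordinary differential equation.

**Corollary 5.1 (Horizon growth).** *In Theorem 2, let $N\ge1$, and let $\bar\rho$ solve*
$$
\dot{\bar\rho}=g(U)(\epsilon v,\bar\rho),\qquad\bar\rho(0)=\rho(0).
$$
*The leading term of this equation is (4.4). Fix $T$, and suppose that $(\Phi,\bar\rho)$ stays a fixed distance inside $\mathcal K$ for $0\le v\le T/\epsilon^2$. If $\epsilon$ and $E_0$ are small, the exact solution exists on that interval, and*
$$
|\rho-\bar\rho|\le C_T\big(E_0^2+\epsilon E_0+\Delta/\epsilon\big).
$$

*Proof.* By (4.2) and (P3), both $\Xi(U)$ and its $\rho$-derivative are $O(\epsilon)$. Thus $g(U)$ has Lipschitz constant $O(\epsilon^2)$ in $\rho$. By (5.5), the integral of the right side of (5.4) up to time $T/\epsilon^2$ is at most $C(E_0^2+\epsilon E_0+T\Delta/\epsilon)$. Gronwall's inequality gives the bound for as long as $\lambda\in\mathcal K$. The bound is small, so it also prevents $\lambda$ from leaving $\mathcal K$. ∎

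**Remark 1 (Causal selection).** Suppose that the drive is initially constant and the black hole is initially static. Then $E_0=0$, so the retarded solution follows the series to all orders. If the drive later becomes constant again, while $\lambda$ remains in $\mathcal K$, then $U=U_0$ from that time on. The ringdown left behind is therefore smaller than every power of $\epsilon$.

### 5.3 Sharpness

**Theorem 3 (Sharpness Theorem).**

*(a) Let $\lambda_*\in\mathcal O\setminus\mathcal O_+$, and hold the drive constant at the corresponding value. There is $\vartheta_0>0$ such that smooth data arbitrarily close to $U_0(\lambda_*)$ evolve to states with $\|u-U_0(\lambda(v))\|_0\ge\vartheta_0$. In particular, (5.5) fails.*

*(b) Let the theory and the family be analytic, and let $\lambda\in\mathcal O_+$. Suppose that $\beta>0$ or $\omega(R)\ne\omega(\rho)$. There is an analytic drive starting at $\lambda$ for which, at $\tau=0$,*
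$$
\limsup_{n\to\infty}\big(\|U_n\|_0/n!\big)^{1/n}>0 .
$$

*Proof.* Part (b) is proved in Appendix B.

For (a), Theorem 1 supplies an eigenvalue $s$ whose real part $s_*>0$ is the growth bound. Let $w_*$ be a smooth eigenvector, chosen real if $s$ is real. Then $\|\operatorname{Re}(e^{sv}w_*)\|_0$ is comparable to $e^{s_*v}$. In the Dirichlet case, the $b$-component of $w_*$ vanishes.

Take $\rho(0)=\rho_*$ and $w(0)=\iota\operatorname{Re}w_*$, with $\iota>0$ small, and put $\vartheta(v)=\iota e^{s_*v}$. We apply Lemma 3 with $k=1$, $U=U_0$ and $\epsilon=\Delta=0$, on a compact neighbourhood of $\lambda_*$.

Suppose that $\|w\|_0\le2\|w_*\|_0\,\vartheta$ and that $\vartheta$ is small. Then (5.2) gives $\|w\|_1\le C\vartheta$, and (5.4) gives $|\rho-\rho_*|\le C\vartheta^2$. The right side of (5.3) is thus $O(\vartheta^2)$. Since $\|e^{tA_{\lambda_*}}\|\le Ce^{3s_*t/2}$, Duhamel's formula yields
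$$
\|w(v)-\iota\operatorname{Re}(e^{sv}w_*)\|_0\le C\vartheta(v)^2 .
$$
This improves the assumed bound until $\vartheta$ reaches a small value independent of $\iota$. At that time, $\|w\|_0$ is bounded below independently of $\iota$. ∎

### 5.4 The magnetic GHS family

**Corollary 5.2 (GHS black holes).** *Let $V=0$ and $B=e^{q\phi}$ with $q\ne0$, and impose (2.4) with $\alpha\ge0$. The charged non-extremal solutions of [3, 4] with $\rho<R$ form an analytic family with $\mathcal O_+=\mathcal O$. Theorem 2, Corollary 5.1 and Theorem 3(b) apply throughout this family.*

*Proof.* By reflecting $\phi$, we may take $q>0$. Put $\sigma=q^2/(2+q^2)$. Let $\tilde r$ be the conventional radial coordinate and $r_\pm$ the usual parameters. In terms of $t=r_-/r_+\in(0,1)$ and $z=r_-/\tilde r\in(0,t]$, the solutions satisfy
$$
\frac r\rho=\frac{(1-z)^\sigma}{z}\,\frac t{(1-t)^\sigma},\qquad W=\frac{(1-\sigma)z^2}{2t}.
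$$
The second relation gives $q\phi_0=2\log z-\log t+2\log r+\text{const}$, where the constant depends only on $q$ and $Q$.

Let $j(z)=1+\sigma z/(1-z)$. At fixed $r$ and $\rho$, the first relation gives $j(z)\,dz/z=j(t)\,dt/t$. Therefore
$$
q\,t\,\partial_t\phi_0=\frac{2j(t)}{j(z)}-1 .
$$
Since $j$ is increasing and $z$ decreases with $r$, the right side is at least $1$ and has positive $r$-derivative. Hence $\partial_t\mathcal B\phi_0>0$, so $(\Phi,\rho)$ are global analytic coordinates. The function $\varphi=\partial_t\phi_0/\partial_t\Phi$ is positive and increasing. In particular, $\omega(R)>\omega(\rho)$. ∎

**Remark 2 (Relation to the Fredholm criterion).** Let $M_0(\lambda)=m_0(R;\lambda)$. The tangent identities of [1] show that the sliced operator sends $\partial\phi_0$ to $2(\partial M_0)(r\phi_0')'$, for any tangent vector $\partial$ to the family. The transversality condition of [1] is $\partial_\Phi M_0\ne0$. Under this condition,
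$$
\psi_\star=\partial_\rho\phi_0-\frac{\partial_\rho M_0}{\partial_\Phi M_0}\,\varphi,\qquad\mathcal B\psi_\star=-\frac{\partial_\rho M_0}{\partial_\Phi M_0}.
$$
The Fredholm criterion thus says that $(\Phi,M_0)$ are local coordinates on the family.

That criterion does not imply tracking. It holds at each GHS solution for Dirichlet matching. It is open in $(\alpha,\beta)$ and invariant under $\mathcal B\to-\mathcal B$, so it also holds for $\alpha=-1$ and small $\beta>0$. There $\varphi<0$, and Theorem 3(a) gives instability.

Nor are the hypotheses of [1] needed for tracking. For Schwarzschild with a constant massless scalar and $\alpha>0$, the slice is not transverse. Yet $\varphi=1/\alpha>0$, and Theorem 2 applies.

## 6. Discussion and outlook

Whether a non-extremal black hole follows a slowly varying modulus can be read off from its static family. If the scalar profile increases with the matched modulus at fixed horizon radius, exact solutions follow the adiabatic series to all orders. Up to the stated errors, they forget everything about their initial data except the horizon radius. Where the sign condition fails, there are arbitrarily small perturbations that move away from the family.

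The results have three limitations.

1. They concern spherical fields in a finite near zone with the matching law (2.4). We do not construct a cosmological exterior.
2. The constants are uniform on compact subsets of $\mathcal O_+$, but not as $\kappa\to0$ or $R\to\infty$. The extremal problem raised in [1] remains open.
3. We do not treat passage through points where $\mathcal B$ annihilates the canonical tangent.

## Appendix A. Local existence

Let $k\ge1$, and fix admissible data with $u(0)\in X_k$. Consider the paths $(\tilde u,\tilde\rho)\in C([0,T];X_{k-1}\times\mathbb R)$ that stay in a small closed ball about the data. Evaluate $c,d,\Sigma,G,g$ on such a path. By (P1), the first three are continuous in time and bounded in $C^k$.

Now solve the resulting linear equations (2.6) with the given data. By (P2), the method of characteristics needs no boundary values. It gives
$$
u\in C([0,T];X_k)\cap C^1([0,T];X_{k-1}),
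$$
with bounds independent of the path. For small $T$, the output therefore lies in the same ball.

The difference of two outputs solves a transport equation with zero data. Its source is bounded in $C^{k-1}$ by a constant times the distance between the inputs, because the outputs are bounded in $X_k$. The map is thus a contraction for small $T$, and its fixed point is the unique solution.

The time $T$ depends only on $\|u(0)\|_k$, the drive, and positive lower bounds for $\rho,\ell,\kappa,a(R)$. The solution continues for as long as these quantities remain controlled.

## Appendix B. Factorial divergence

We prove Theorem 3(b). The idea is that the highest time derivative in each $U_n$ is governed by $1/D(s)$, and that this function must have a pole.

### B.1 The highest derivative

The scalar profile of $U_n$ has the form $\eta_n\Phi^{(n)}$ plus terms containing only lower derivatives of $\Phi$. For $n\ge2$, the derivative $\Phi^{(n)}$ enters the hierarchy only through $\partial_\tau U_{n-1}$. Together with the first-order equation, this gives
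$$
L\eta_n=-2r(r\eta_{n-1})',\qquad\mathcal B\eta_n=-\frac{\beta\gamma}{a(R)}\eta_{n-1}(R),\qquad\eta_0=\varphi .
$$
Since $A_\lambda^{-1}$ is bounded on $X_0$, the series $\sum s^n\eta_n$ converges in $C^1$ for small $|s|$. Its product with $r$ solves (3.2), and the boundary operator in (3.3) takes the value $1$ on it. By Lemma 2, for small $s\ge0$,
$$
\sum_{n\ge0}\eta_n(\rho)\,s^n=\frac1{D(s)}.\tag{B.1}
$$

### B.2 Growth of $D$

Put $\xi=r-\rho$. Dividing (3.2) by $a/\xi$ gives
$$
\xi Y''+(1+s/\kappa+\xi P)Y'=\hat{\mathcal U}Y,
$$
where $P$ and $\hat{\mathcal U}$ are analytic in $\xi$, and $P$ is affine in $s$. The Frobenius solution $\sum c_n\xi^n$ with $c_0=1$ obeys
$$
(n+1)(n+1+s/\kappa)\,c_{n+1}=\sum_{j=0}^n\big(\hat{\mathcal U}_{n-j}-jP_{n-j}\big)c_j ,
$$
where subscripts denote Taylor coefficients. Each $c_n$ has at most simple poles, located at $s=-\kappa,-2\kappa,\dots$.

Outside discs of radius $\kappa/4$ about these points, induction gives $|c_n|\le[C(1+|s|)]^n$. Hence $|Y|+|Y'|\le C'(1+|s|)$ at $\xi=1/[2C(1+|s|)]$. From there to $\xi=\ell$, the coefficients of the associated first-order system are $O((1+|s|)/\xi)$. Gronwall's inequality gives $|D(s)|\le\exp(C|s|\log|s|)$ for large $|s|$ outside the discs.

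Division by $\Gamma(1+s/\kappa)$ removes the poles, and the maximum principle extends the bounds into the discs. Thus $D(s)/\Gamma(1+s/\kappa)$ is entire of order at most one.

### B.3 Existence of a pole

Suppose that the series (B.1) defines an entire function $f=1/D$. Then $f$ is a quotient of two entire functions of order at most one, so it has order at most one. Its zeros $-s_j$ lie among $-\kappa,-2\kappa,\dots$. Also $f>0$ on $[0,\infty)$, by Theorem 1 and because $D(0)>0$. Hadamard's factorization gives
$$
(\log f)''=-\sum_j(s+s_j)^{-2},\qquad s\ge0 .
$$
By (3.4), $\log f=O(\log s)$ as $s\to\infty$. Concavity then forces $(\log f)'\to0$, so
$$
(\log f)'=\sum_j(s+s_j)^{-1}.
$$
But $f$ is bounded above on $[0,\infty)$, again by (3.4). The sum must therefore be empty, and $f$ is constant.

If $\beta>0$, this contradicts (3.4). If $\beta=0$, it forces $\varphi(R)/\varphi(\rho)=D(0)=\rho/R$, that is, $\omega(R)=\omega(\rho)$. This case was excluded. Hence $\limsup|\eta_n(\rho)|^{1/n}>0$.

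Finally, choose $\Phi^{(n)}(0)=\pm n!$ successively for $n\ge1$. At each step, pick the sign so that $\eta_n(\rho)\Phi^{(n)}(0)$ adds to the terms already fixed rather than cancelling them. The horizon value of the scalar profile of $U_n$ then has modulus at least $n!\,|\eta_n(\rho)|$, and this value is bounded by $C\|U_n\|_0$. The resulting $\Phi$ is holomorphic in the unit disc, so it is an analytic drive on $[0,\frac12)$. This proves Theorem 3(b). ∎
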